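\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The exponent 7/5 for two-variable expanders in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We raise the exponent for two-variable polynomial expanders in positive characteristic from $4/3$, the value supplied by the Szemer\'edi--Trotter theorem, to $7/5$. In particular, if $A\subset\F_p$ and $|A|\leq p^{5/12}$, then
\[
|\{x(x+y)\colon x,y\in A\}|\gtrsim |A|^{\frac75}\,.
\]
The same bound holds for every polynomial $a(x)y+b(x)$ for which $1,a,b$ are linearly independent. For these polynomials we also lower the Elekes--Szab\'o exponent from $11/6$ to $16/9$.
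\end{abstract}

\maketitle

\section{Introduction}
In what follows $\F$ is a field and $p$ is its characteristic, with the convention that $p=\infty$ in characteristic zero. For $f\in\F[x,y]$ and finite sets $A,B\subseteq\F$, we write $f(A,B):=\{f(x,y)\colon x\in A,\ y\in B\}$. The polynomial $f$ is an \emph{expander} with exponent $\gamma>1$ if
\begin{equation}\label{eqn:expander}
|f(A,B)|\gtrsim n^{\gamma}
\end{equation}
whenever $|A|=|B|=n$ and $n$ is at most a suitable power of $p$.

Over the reals, Elekes and R\'onyai~\cite{ERo} showed that the only obstructions to superlinear growth are polynomials of the form $h(u(x)+v(y))$ and $h(u(x)v(y))$. For all other $f$, Raz, Sharir and Solymosi~\cite{RSS} obtained $\gamma=4/3$ from an incidence bound of Szemer\'edi--Trotter type. They also showed that the surface $z=f(x,y)$ contains $O(n^{11/6})$ points of any $n\times n\times n$ grid; we call this an Elekes--Szab\'o estimate. Solymosi and Zahl~\cite{SZ} improved the two exponents to $3/2$ and $12/7$. Their proximity method depends on the ordering of $\mathbb{R}$.

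Over prime fields the first example is due to Bourgain~\cite{Bou}, who deduced from the incidence theorem of Bourgain, Katz and Tao~\cite{BKT} that $x(x+y)$ satisfies \eqref{eqn:expander} for some $\gamma>1$. Hegyv\'ari and Hennecart~\cite{HH} extended this to an infinite family, and Stevens and de~Zeeuw~\cite{SdZ} obtained $\gamma=5/4$ for Bourgain's polynomial. Recently Lewko~\cite{Lew} proved the Szemer\'edi--Trotter theorem over all fields. Miao and Xie~\cite{MX} independently obtained a bound of the same order over $\F_p$, and Le Quang-Ham~\cite{LQH} gave an extension to algebraic families of curves.

\begin{theorem}[Lewko~\cite{Lew}]\label{thm:Lewko}
The number of incidences between $m$ points and $n$ lines in $\F^2$ is at most
\[
3(mn)^{2/3}+m+n+\frac{2mn}{p}\,.
\]
\end{theorem}

The equation $x(x+y)=x'(x'+y')$ is an incidence between the point $(y,y')$ and a line indexed by $(x,x')$. In this way Theorem~\ref{thm:Lewko} gives the exponents $4/3$ and $11/6$ for Bourgain's polynomial. Since the theorem is sharp, no better general point-line bound can take this argument further. Yao Zhi~\cite{Yao} has used it to pass the corresponding threshold $3/2$ for several expanders in three variables. To our knowledge, however, no polynomial in two variables was known to have an exponent above $4/3$ in positive characteristic.

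We show that this threshold can be passed.

\begin{theorem}\label{thm:expander}
Let $f(x,y)=a(x)y+b(x)$, where $a,b\in\F[x]$ have degree at most $D$ and $1,a,b$ are linearly independent. Let $A,B\subseteq\F$ with $|A|=|B|=n\leq p^{1/2}$. Then
\[
|f(A,B)|\gtrsim\min\{n^{7/5},\ np^{1/6}\}\,.
\]
\end{theorem}

Thus $\gamma=7/5=4/3+1/15$ is admissible for $n\leq p^{5/12}$, and the exponent $4/3$ is beaten whenever $n\leq p^{1/2-\varepsilon}$. Theorem~\ref{thm:expander} is a consequence of the following Elekes--Szab\'o estimate, which is our main result.

\begin{theorem}\label{thm:main}
Let $a,b,c\in\F[x]$ be linearly independent and of degree at most $D$. Let $A,B,C\subseteq\F$ be non-empty sets such that $A$ contains no root of $ac$ and $M:=|B||C|\leq p^{3/2}$. Then the number $N$ of solutions to
\[
c(x)z=a(x)y+b(x),\qquad (x,y,z)\in A\times B\times C,
\]
satisfies
\[
N\ll L^{1/3}|A|^{2/3}\left(M^{5/9}+\frac{M^{2/3}}{p^{1/9}}\right)+|A|M^{1/3}+|B|+|C|\,,
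\]
where $L=\log(2|A|M)$. In particular, $N\lesssim n^{16/9}$ if $|A|=|B|=|C|=n\leq p^{1/2}$.
\end{theorem}

Linear independence says that the lines $c(x)z=a(x)y+b(x)$ in the $(y,z)$-plane are neither all parallel nor all concurrent. The two excluded cases correspond to the additive and multiplicative obstructions above.

We record two further consequences. The first is an energy version of Theorem~\ref{thm:expander}. Let $\E_f(A,B)$ be the number of solutions to $f(x,y)=f(x',y')$ with $x,x'\in A$ and $y,y'\in B$.

\begin{corollary}\label{cor:energy}
Let $f$ be as in Theorem~\ref{thm:expander}. If $|A|,|B|\leq n\leq p^{1/2}$ and $A$ contains no root of $a$, then
\[
\E_f(A,B)\lesssim n^{13/5}+n^3p^{-1/6}\,.
\]
\end{corollary}

The second concerns sums and products along the edges of a graph.

\begin{corollary}\label{cor:graph}
Let $A\subseteq\F^*$ with $|A|=n$, and let $G\subseteq A\times A$ with $|G|=m\geq n^{3/2}$. Then
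\[
\max\big\{|\{x+x'\colon (x,x')\in G\}|,\ |\{xx'\colon (x,x')\in G\}|\big\}\gtrsim\min\{m^{9/10}n^{-3/5},\ p^{1/2}\}\,.
\]
\end{corollary}

For small sets, Theorem~\ref{thm:Lewko} carries the real bound $m^{3/2}n^{-7/4}$ of Alon, Ruzsa and Solymosi~\cite{ARS} over to $\F$. Corollary~\ref{cor:graph} has the larger exponent when $m<n^{23/12}$.

We stress that our exponents fall short of those of Solymosi and Zahl, so nothing is gained over $\mathbb{R}$. Nor does the method apply to polynomials such as $x^2+xy+y^2$, which are linear in neither variable.

The proof views each $x\in A$ as an affine map $g_x$ that sends many elements of $B$ into $C$. Composing such maps to produce further rich lines is an idea of Elekes~\cite{El}; see also Rudnev and Shkredov~\cite{RS}. The quotients $g_{x_2}^{-1}g_{x_1}$ are essentially distinct, and they account for the exponent $4/3$. The words $g_{x_3}g_{x_2}^{-1}g_{x_1}$ would give $7/5$ if they too were essentially distinct, but they lie in a group of dimension two and we cannot rule out many coincidences among them. We avoid the issue by letting the words act on triples of points. Each orbit of triples is a copy of the affine group, in which a word traces a path of length three in an incidence graph. By an observation of de~Caen and Sz\'ekely~\cite{dCS}, there are essentially no more such paths than pairs of possible endpoints. Summed over the orbits, these pairs are collinear triples in $B\times C$, which we count with a second application of the Szemer\'edi--Trotter theorem.

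\subsection*{Notation}
Sets denoted by $A,B,C,U,V$ are finite. The symbols $\ll$, $\gg$ and $O(\cdot)$ hide constants that depend only on $D$. The symbols $\lesssim$ and $\gtrsim$ also hide fixed powers of $\log(2n)$. Negative powers of $p$ are zero when $p=\infty$.

\section{Preliminaries}
Until the end of Section~\ref{sec:calc} we fix $a,b,c$ as in Theorem~\ref{thm:main}. Extending the field changes neither the hypotheses nor the conclusion, so we take $\F$ to be algebraically closed. We also assume that $p$ is sufficiently large in terms of $D$; the remaining case is dealt with in Section~\ref{sec:p}.

We identify the group $\Aff$ of maps $y\mapsto sy+t$, $s\neq0$, with the set $\{(s,t)\in\F^2\colon s\neq 0\}$, so that
\[
(s,t)(s',t')=(ss',\,st'+t)\,.
\]
Left and right multiplication by a fixed element are invertible affine transformations of the plane. Put $\alpha=a/c$ and $\beta=b/c$, and for $x$ not a root of $ac$ let
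\[
g_x:=(\alpha(x),\beta(x))\in\Aff\,.
\]
The equation in Theorem~\ref{thm:main} then reads $z=g_x(y)$. The rational function $\alpha$ is non-constant and has degree at most $D<p$. Hence $\alpha'\neq0$, and the map $x\mapsto g_x$ is at most $D$-to-one.

Let $\Gamma$ be the Zariski closure in $\Aff$ of the set of all $g_x$. It is an irreducible curve of degree at most $D$. By linear independence it is not contained in a line, and so it meets every line in at most $D$ points.

For $U,V\subseteq\Aff$, let $\mathcal{G}_A(U,V)$ be the bipartite graph in which $u\in U$ is adjacent to $v\in V$ if $v=g_xu$ for some $x\in A$. We write $I(U,V)$ for its number of edges.

\subsection{Regularisation}
The curve $\Gamma$ may have a few symmetries, which we first remove. Call a set $A$ containing no root of $ac$ \emph{separated} if for all distinct $x,x'\in A$ we have
\[
g_{x'}g_x^{-1}\Gamma\neq\Gamma\qquad\text{and}\qquad\Gamma g_x^{-1}g_{x'}\neq\Gamma\,.
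\]
In particular, $x\mapsto g_x$ is injective on a separated set.

\begin{lemma}\label{lem:separated}
The following statements hold.
\begin{enumerate}
\item[(i)] Each of the groups $\{h\in\Aff\colon h\Gamma=\Gamma\}$ and $\{h\in\Aff\colon \Gamma h=\Gamma\}$ has at most $D$ elements.
\item[(ii)] A set $A$ containing no root of $ac$ can be partitioned into at most $2D^2+1$ separated sets.
\item[(iii)] If $A$ is separated, then two distinct vertices on the same side of $\mathcal{G}_A(U,V)$ have at most $D^2$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be one of the groups in (i) and let $h\in H$. Either $h$ is a translation or it has a fixed point. In both cases $\langle h\rangle$ lies on a line in the $(s,t)$-plane, and hence so does each of its cosets. Since $\Gamma$ contains such a coset, $h$ has order at most $D$. As $p>D$, it follows that $H$ contains no non-trivial translation. So $(s,t)\mapsto s$ embeds $H$ in $\F^*$ as a group of roots of unity of order at most $D$. This group is finite and therefore cyclic, which proves (i).

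By (i), each $x$ violates the separation condition with at most $2D^2$ elements $x'$. The condition is symmetric in $x$ and $x'$, so a greedy colouring gives (ii).

For (iii), let $v\neq v'$ and put $h=v'v^{-1}$. If $u$ is a common neighbour, say $v=g_xu$ and $v'=g_{x'}u$, then $x\neq x'$ and $h=g_{x'}g_x^{-1}$. Thus $h\Gamma\neq\Gamma$, and $v'u^{-1}=g_{x'}$ lies in $\Gamma\cap h\Gamma$. By B\'ezout's theorem there are at most $D^2$ possibilities for $u$. If instead $u\neq u'$ and $v=g_xu=g_{x'}u'$, the same argument applies with $h=u(u')^{-1}=g_x^{-1}g_{x'}$ and $\Gamma\cap\Gamma h$.
\end{proof}

A vertex of degree $k$ satisfies $k\leq1+\binom k2$. Summing this over $U$ and using (iii), we get for separated $A$ the elementary bound
\begin{equation}\label{eqn:elementary}
I(U,V)\leq |U|+D^2|V|^2\,.
\end{equation}

We also need a standard pruning argument.

\begin{lemma}\label{lem:prune}
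Consider a bipartite multigraph with non-empty vertex classes $B,C$ and with $N\geq8\max\{|B|,|C|\}$ edges. There are at least $N^3/(128|B||C|)$ triples of edges $(e_1,e_2,e_3)$ such that $e_1,e_2$ are distinct and share their endpoint in $C$, and $e_2,e_3$ are distinct and share their endpoint in $B$.
\end{lemma}

\begin{proof}
Repeatedly delete any vertex of $B$ whose current degree is less than $N/(4|B|)$, and any vertex of $C$ whose current degree is less than $N/(4|C|)$. At least $N/2$ edges survive. Both thresholds are at least $2$, so each surviving edge $e_2$ admits at least $N/(8|C|)$ choices of $e_1$ and at least $N/(8|B|)$ choices of $e_3$.
\end{proof}

\subsection{Incidence Bounds I}
Let $T(B,C)$ be the number of ordered triples of distinct points of $B\times C$ that lie on a line which is neither horizontal nor vertical. Over the reals the next estimate goes back to Elekes and Ruzsa~\cite{ERu}.

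\begin{lemma}\label{lem:triples}
If $B,C\subseteq\F$ are non-empty and $M=|B||C|$, then
\[
T(B,C)\ll M^2\log(2M)+\frac{M^3}{p}\,.
\]
\end{lemma}

\begin{proof}
Put $k_0=2+4M/p$. Two points determine a line, so the lines with at most $k_0$ points contribute at most $k_0M^2$. For $k\geq k_0$, let $n_k$ be the number of lines, neither horizontal nor vertical, with at least $k$ points. Theorem~\ref{thm:Lewko} gives
\[
\tfrac12kn_k\leq3(Mn_k)^{2/3}+M\,,
\]
so that $n_k\ll M^2k^{-3}+Mk^{-1}$. If $n_k\neq0$ then $k\leq\min\{|B|,|C|\}\leq M^{1/2}$, and therefore $k^3n_k\ll M^2$. It remains to sum over $k=k_0,2k_0,4k_0,\dots$.
\end{proof}

\subsection{Incidence Bounds II}
We now bound incidences between points of $\Aff$ and translates of $\Gamma$. For Bourgain's polynomial these are point-line incidences. Indeed, there $g_x=(x,x^2)$, and $(s,t)=g_x(\xi,\zeta)$ implies that $t/s=\xi^{-2}s+\zeta/\xi$. In general we need an estimate for curves, of the kind studied by Le Quang-Ham~\cite{LQH}. We give a proof of the case that we use, adapting the polynomial argument of Lewko~\cite{Lew}.

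\begin{lemma}\label{lem:curves}
Let $A$ be separated and let $U,V\subseteq\Aff$ with $|U||V|\leq p^3$. Then
\[
I(U,V)\ll(|U||V|)^{2/3}+|U|+|V|\,.
\]
\end{lemma}

\begin{proof}
Write $n=|U|$ and $m=|V|$, and suppose both are positive. By splitting the larger set into $O(1)$ parts we may assume that $mn\leq(p/(10D))^3$. If $n>m^2$ we are done by \eqref{eqn:elementary}, so let $n\leq m^2$. Put
\[
d=\lceil3(mn)^{1/3}\rceil,\qquad e=\lfloor3Dn/d\rfloor\,.
\]
Then $d^2\geq9n$ and $e\leq Dd/3$, and so $e+Dd<p$.

\smallskip
\noindent\textbf{Step 1: interpolation.}
We seek a non-zero $S\in\F[s,t,x]$, of degree at most $d$ in $(s,t)$ and at most $e$ in $x$, such that
\begin{equation}\label{eqn:vanish}
S(g_xu,x)=0\quad\text{in }\F(x)
\end{equation}
for every $u\in U$. After multiplication by $c(x)^d$, the left side is a polynomial of degree at most $e+Dd$. So there are at most $n(e+1+Dd)$ linear conditions on more than $(e+1)d^2/2$ coefficients. A solution exists because
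\[
(e+1)\left(\frac{d^2}{2}-n\right)\geq\frac{(e+1)d^2}{3}>nDd\,.
\]
For each $u$, some irreducible factor of $S$ that involves $s$ or $t$ satisfies \eqref{eqn:vanish}. We may therefore replace $S$ by the product of the distinct factors of this kind. There are at most $d$ of them.

Let $w=ac^2$, and consider the derivation
\[
\cD=w\left(\partial_x+\frac{\alpha'}{\alpha}\,s\,\partial_s+\Big(\frac{\alpha'}{\alpha}(t-\beta)+\beta'\Big)\partial_t\right).
\]
Its coefficients are polynomials. It does not increase the degree in $(s,t)$, and it increases the degree in $x$ by at most $3D$. By the chain rule, every polynomial $Q$ satisfies
\begin{equation}\label{eqn:chain}
(\cD Q)(g_xu,x)=w(x)\frac{d}{dx}Q(g_xu,x)\,.
\end{equation}
Write $S=S_1S_2$, where $S_1$ is the product of the irreducible factors $Q$ for which $Q\mid\cD Q$. Partition $U=U_1\cup U_2$ so that $S_i$ satisfies \eqref{eqn:vanish} for all $u\in U_i$.

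\smallskip
\noindent\textbf{Step 2: the factors of $S_1$.}
Let $Q$ be an irreducible factor of $S_1$. We claim that $Q(v,x)$ is the zero polynomial in $x$ for at most $D$ points $v\in\Aff$.

The substitution $(s,t)=g_x(\xi,\zeta)$ is an isomorphism from $\F[s,t,x,1/w]$ to $\F[\xi,\zeta,x,1/w]$ that carries $\cD$ to $w\partial_x$. It sends $Q$ to a unit times an irreducible polynomial $Q^*\in\F[\xi,\zeta,x]$, which does not divide $w$ and has degree at most $e+Dd<p$ in $x$. From $Q\mid\cD Q$ we get $Q^*\mid\partial_xQ^*$. Hence $\partial_xQ^*=0$, and the degree bound shows that $Q^*$ does not involve $x$.

If $Q(v,x)=0$ identically, then $Q^*$ vanishes on the irreducible curve $\Gamma^{-1}v$, which must then be the whole zero set of $Q^*$ in $\Aff$. Two such points $v,v'$ therefore satisfy $\Gamma^{-1}v=\Gamma^{-1}v'$, that is, $v'v^{-1}\Gamma=\Gamma$. The claim now follows from Lemma~\ref{lem:separated}(i).

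Thus $S_1(v,x)$ vanishes identically for at most $Dd$ points $v\in V$, and we count the edges at these points by \eqref{eqn:elementary}. For any other $v$, distinct neighbours $g_x^{-1}v\in U_1$ give distinct roots $x$ of $S_1(v,x)$, so there are at most $e$ of them. Altogether
\[
I(U_1,V)\ll me+n+d^2\,.
\]

\smallskip
\noindent\textbf{Step 3: the factors of $S_2$.}
We may assume that $U_2$ is non-empty. The polynomials $S_2$ and $\cD S_2$ have no common factor, so by Gauss's lemma they are coprime in $K[s,t]$, where $K=\F(x)$. Let $\mathcal{O}_v$ be the local ring of $K[s,t]$ at the point $v=(s_v,t_v)\in V$, and let $\mathfrak{m}_v$ be its maximal ideal. By B\'ezout's theorem,
\begin{equation}\label{eqn:bezout}
\sum_{v\in V}\dim_K\mathcal{O}_v/(S_2,\cD S_2)\leq d^2\,.
\end{equation}

Let $r(v)$ be the number of neighbours of $v$ in $U_2$. Let $\mu(v)$ be the smaller of $p$ and the number of integers $j\geq0$ with $e+3Dj<r(v)$. By \eqref{eqn:chain}, each $\cD^jS_2$ satisfies \eqref{eqn:vanish} for all $u\in U_2$. So $(\cD^jS_2)(v,x)$ has at least $r(v)$ roots, while its degree is at most $e+3Dj$. Consequently
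\begin{equation}\label{eqn:contact}
\cD^jS_2\in\mathfrak{m}_v\qquad\text{for }0\leq j<\mu(v)\,.
\end{equation}

The derivation $\cD$ extends to $\mathcal{O}_v$, which is a localisation of $\F[s,t,x]$. By the Leibniz rule, the sets
\[
J_i:=\{\varphi\in\mathcal{O}_v\colon\cD^j\varphi\in\mathfrak{m}_v\text{ for all }0\leq j<i\}
\]
form a descending chain of ideals. For $i<p$ we have $(s-s_v)^i\in J_i\setminus J_{i+1}$, because
\[
\cD^i(s-s_v)^i\equiv i!\left(\frac{w\alpha's_v}{\alpha}\right)^i\not\equiv0\pmod{\mathfrak{m}_v}\,.
\]
If $\mu(v)\geq1$, then \eqref{eqn:contact} places both $S_2$ and $\cD S_2$ in $J_{\mu(v)-1}$, an ideal of codimension at least $\mu(v)-1$. So \eqref{eqn:bezout} gives
\[
\sum_{v\in V}\max\{\mu(v)-1,0\}\leq d^2\,.
\]
At most $d^2/(p-1)\leq d$ points have $\mu(v)=p$, and we count the edges at these points by \eqref{eqn:elementary}. Every other point has $r(v)\leq e+3D\mu(v)$. Hence
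\[
I(U_2,V)\ll m(e+1)+n+d^2\,.
\]
Both $me$ and $d^2$ are $O((mn)^{2/3})$, so the proof is complete.
\end{proof}

\section{An argument of de Caen and Sz\'ekely}
De~Caen and Sz\'ekely~\cite{dCS} observed that the Szemer\'edi--Trotter theorem bounds the number of paths of length three in the incidence graph of $m$ points and $n$ lines in the real plane by $O(mn)$. We require the following version for $\mathcal{G}_A(U,V)$, in which a logarithmic loss is harmless. By a \emph{path} we mean a sequence $(u,v,u',v')\in U\times V\times U\times V$ in which consecutive terms are adjacent, $u\neq u'$ and $v\neq v'$.

\begin{proposition}\label{prop:paths}
Let $A$ be non-empty and separated, and let $U,V\subseteq\Aff$ with $|U||V|\leq p^3$. Then $\mathcal{G}_A(U,V)$ contains $O(|U||V|\log^2(2|A|))$ paths.
\end{proposition}

\begin{proof}
The two inner vertices of a path have degree between $2$ and $|A|$. For $i,j\in\{2,4,8,\dots\}$, let $V_i$ be the set of vertices of $V$ with degree in $[i,2i)$, and define $U_j\subseteq U$ in the same way. It suffices to show that, for fixed $i$ and $j$, there are $O(|U||V|)$ paths with $v\in V_i$ and $u'\in U_j$.

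We claim that
\begin{equation}\label{eqn:rich}
i|V_i|\ll|U|\qquad\text{or}\qquad i^3|V_i|\ll|U|^2\,.
\end{equation}
Indeed, Lemma~\ref{lem:curves} gives $i|V_i|\ll(|U||V_i|)^{2/3}+|U|+|V_i|$. If $i$ exceeds a suitable constant, the last term is absorbed by the left side and \eqref{eqn:rich} follows. Otherwise we use that each vertex of $V_i$ has at least two neighbours, so that $|V_i|\leq D^2|U|^2$ by Lemma~\ref{lem:separated}(iii). By the same reasoning, $j|U_j|\ll|V|$ or $j^3|U_j|\ll|V|^2$.

\smallskip
\noindent\textbf{Case 1: $i|V_i|\ll|U|$.}
There are at most $2i|V_i|\ll|U|$ choices for the edge $uv$, and at most $|V|$ choices for $v'$. The vertex $u'$ is a common neighbour of the distinct vertices $v$ and $v'$, so there are at most $D^2$ choices for it.

\smallskip
\noindent\textbf{Case 2: $j|U_j|\ll|V|$.}
We argue as in Case 1, choosing first the edge $u'v'$, then $u$, and finally $v$.

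\smallskip
\noindent\textbf{Case 3: $i^3|V_i|\ll|U|^2$ and $j^3|U_j|\ll|V|^2$.}
The number of choices for the middle edge $vu'$ is at most
\[
2\min\{i|V_i|,\,j|U_j|\}\leq2\big(i|V_i|\cdot j|U_j|\big)^{1/2},
\]
and each extends to at most $4ij$ paths. The number of paths is therefore at most
\[
8\big(i^3|V_i|\big)^{1/2}\big(j^3|U_j|\big)^{1/2}\ll|U||V|\,.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Refinement}
By Lemma~\ref{lem:separated}(ii), it is enough to prove Theorem~\ref{thm:main} when $A$ is separated. We may also assume that
\begin{equation}\label{eqn:large}
N\geq8\max\{|B|,\ |C|,\ |A|M^{1/3}\}\,,
\end{equation}
as otherwise the claimed bound already holds.

Let $X$ be the set of $\mathbf{x}=(x_1,x_2,x_3)\in A^3$ with $x_1\neq x_2$ and $x_2\neq x_3$. For $\mathbf{x}\in X$ put
\[
R(\mathbf{x}):=\{y\in B\colon g_{x_1}(y)\in C,\ \ g_{x_2}^{-1}g_{x_1}(y)\in B,\ \ g_{x_3}g_{x_2}^{-1}g_{x_1}(y)\in C\}\,.
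\]

Form the bipartite multigraph on $B$ and $C$ that has an edge $yz$, labelled $x$, for each of the $N$ solutions to $z=g_x(y)$. Every $g_x$ is a bijection, so distinct edges at a common vertex have distinct labels. The triples of edges in Lemma~\ref{lem:prune} therefore correspond exactly to the pairs $(\mathbf{x},y)$ with $\mathbf{x}\in X$ and $y\in R(\mathbf{x})$. Using \eqref{eqn:large}, we obtain
\[
\sum_{\mathbf{x}\in X}|R(\mathbf{x})|\geq\frac{N^3}{128M}\geq4|A|^3\,.
\]
Since $|X|\leq|A|^3$, it follows that
\begin{equation}\label{eqn:first}
\sum_{\mathbf{x}\in X}\max\{|R(\mathbf{x})|-2,0\}\geq\frac{N^3}{256M}\,.
\end{equation}

\subsection{The calculation}\label{sec:calc}
Let $W$ be the number of tuples $(\mathbf{x},y_1,y_2,y_3)$ in which $\mathbf{x}\in X$ and $y_1,y_2,y_3$ are distinct elements of $R(\mathbf{x})$. We estimate $W$ in two ways. By \eqref{eqn:first} and H\"older's inequality,
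\begin{equation}\label{eqn:lower}
W\geq\sum_{\mathbf{x}\in X}\max\{|R(\mathbf{x})|-2,0\}^3\gg\frac{N^9}{|A|^6M^3}\,.
\end{equation}

For the upper bound we sort triples into orbits of the affine group.A triple of distinct elements $(y_1,y_2,y_3)$ can be written in exactly one way as $(u(0),u(1),u(\lambda))$ with $u\in\Aff$ and $\lambda\in\F\setminus\{0,1\}$. Here $\lambda=(y_3-y_1)/(y_2-y_1)$. Define
\[
U_\lambda:=\{u\in\Aff\colon u(0),u(1),u(\lambda)\in B\},\qquad
V_\lambda:=\{v\in\Aff\colon v(0),v(1),v(\lambda)\in C\}\,.
\]
Two triples $(y_1,y_2,y_3)\in B^3$ and $(z_1,z_2,z_3)\in C^3$, each with distinct entries, have the same $\lambda$ precisely when the three points $(y_i,z_i)$ are collinear. Hence
\begin{equation}\label{eqn:orbits}
\sum_\lambda|U_\lambda||V_\lambda|=T(B,C)\,.
\end{equation}

Take a tuple counted by $W$, let $(\lambda,u)$ correspond to $(y_1,y_2,y_3)$, and set
\[
v=g_{x_1}u,\qquad u'=g_{x_2}^{-1}v,\qquad v'=g_{x_3}u'\,.
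\]
By the definition of $R(\mathbf{x})$ we have $u,u'\in U_\lambda$ and $v,v'\in V_\lambda$. Since $x\mapsto g_x$ is injective on $A$, we also have $u\neq u'$ and $v\neq v'$. So $(u,v,u',v')$ is a path in $\mathcal{G}_A(U_\lambda,V_\lambda)$.

The path determines $g_{x_1},g_{x_2},g_{x_3}$, and hence $\mathbf{x}$. The pair $(\lambda,u)$ determines $y_1,y_2,y_3$. Thus $W$ is at most the total number of paths in the graphs $\mathcal{G}_A(U_\lambda,V_\lambda)$. Proposition~\ref{prop:paths}, identity \eqref{eqn:orbits} and Lemma~\ref{lem:triples} now give
\begin{equation}\label{eqn:upper}
W\ll L^2\sum_\lambda|U_\lambda||V_\lambda|\ll L^3\left(M^2+\frac{M^3}{p}\right).
\end{equation}

Comparing \eqref{eqn:lower} with \eqref{eqn:upper}, we arrive at
\[
N^9\ll L^3|A|^6\left(M^5+\frac{M^6}{p}\right),
\]
which is the general bound of Theorem~\ref{thm:main}. If all three sets have size $n\leq p^{1/2}$, then $M\leq p$ and that bound becomes $N\lesssim n^{16/9}+n^{5/3}+n\lesssim n^{16/9}$.

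\subsection{The constraint on $p$}\label{sec:p}
Two points remain to be checked.

First, Proposition~\ref{prop:paths} requires $|U_\lambda||V_\lambda|\leq p^3$. An affine map is determined by its values at $0$ and $1$, so $|U_\lambda||V_\lambda|\leq|B|^2|C|^2=M^2$. This is at most $p^3$ by hypothesis.

Second, we assumed that $p$ is large in terms of $D$. If it is not, then $M\leq p^{3/2}\ll1$. For fixed $y$ and $z$, the polynomial $zc-ya-b$ is non-zero by linear independence, so $N\leq DM\ll1$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
We may assume that $n$ is large in terms of $D$. Let $r(z)$ be the number of $(x,y)\in A\times B$ with $f(x,y)=z$. Then $\sum_zr(z)\leq n^2$, and $r(z)\leq n$ because $x$ and $z$ determine $y$. Put $\tau_0=n^{3/5}+np^{-1/6}$. The values $z$ with $r(z)<\tau_0$ contribute at most $\tau_0n^2$ to $\E_f(A,B)=\sum_zr(z)^2$.

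For $\tau_0\leq\tau\leq n$, let $C_\tau=\{z\colon r(z)\geq\tau\}$, and suppose this set is non-empty. Since $|B||C_\tau|\leq n^3\leq p^{3/2}$, we may apply Theorem~\ref{thm:main} with $c=1$. The term $O(|C_\tau|)$ is absorbed by the left side, and we are left with
\[
\tau|C_\tau|\lesssim n^{11/9}|C_\tau|^{5/9}+n^{4/3}|C_\tau|^{2/3}p^{-1/9}+n^{4/3}|C_\tau|^{1/3}+n\,.
\]
Solving for $|C_\tau|$ in each of the four cases gives
\[
\tau^2|C_\tau|\lesssim\frac{n^{11/4}}{\tau^{1/4}}+\frac{n^4}{\tau p^{1/3}}+n^2\tau^{1/2}+n\tau\ll n^{13/5}+n^3p^{-1/6}\,.
\]
We conclude by summing over $\tau=\tau_0,2\tau_0,4\tau_0,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
We may assume that $n\geq2D$. Removing the roots of $a$ from $A$ leaves a set $A'$ with $|A'|\geq n/2$. By the Cauchy--Schwarz inequality, $n^4/4\leq|f(A,B)|\,\E_f(A',B)$, and the result follows from Corollary~\ref{cor:energy}.
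\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $B$ and $C$ be the sets of sums and of products along $G$, and let $\sigma=\max\{|B|,|C|\}$. We may assume that $\sigma\leq p^{1/2}$. Distinct pairs $(x,x')\in G$ give distinct solutions $(x,x+x',xx')$ to the equation $z=xy-x^2$. Theorem~\ref{thm:main} therefore yields
\[
m\lesssim n^{2/3}\sigma^{10/9}+n\sigma^{2/3}\,.
\]
So $\sigma\gtrsim\min\{m^{9/10}n^{-3/5},(m/n)^{3/2}\}$, and the first term is the smaller one because $m\geq n^{3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} N. Alon, I. Z. Ruzsa and J. Solymosi, \emph{Sums, products, and ratios along the edges of a graph}, Publ. Mat. 64 (2020), 143--155.

\bibitem{Bou} J. Bourgain, \emph{More on the sum-product phenomenon in prime fields and its applications}, Int. J. Number Theory 1 (2005), 1--32.

\bibitem{BKT} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

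\bibitem{dCS} D. de Caen and L. A. Sz\'ekely, \emph{On dense bipartite graphs of girth eight and upper bounds for certain configurations in planar point-line systems}, J. Combin. Theory Ser. A 77 (1997), 268--278.

\bibitem{El} G. Elekes, \emph{On linear combinatorics I. Concurrency -- an algebraic approach}, Combinatorica 17 (1997), 447--458.

\bibitem{ERo} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000), 1--20.

\bibitem{ERu} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. 40 (2003), 301--308.

\bibitem{HH} N. Hegyv\'ari and F. Hennecart, \emph{Explicit constructions of extractors and expanders}, Acta Arith. 140 (2009), 233--249.

\bibitem{LQH} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327 (2026).

\bibitem{Lew} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

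\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{RSS} O. E. Raz, M. Sharir and J. Solymosi, \emph{Polynomials vanishing on grids: the Elekes--R\'onyai problem revisited}, Amer. J. Math. 138 (2016), 1029--1065.

\bibitem{RS} M. Rudnev and I. D. Shkredov, \emph{On the growth rate in $SL_2(\F_p)$, the affine group and sum-product type implications}, Mathematika 68 (2022), 738--783.

\bibitem{SZ} J. Solymosi and J. Zahl, \emph{Improved Elekes--Szab\'o type estimates using proximity}, J. Combin. Theory Ser. A 201 (2024), 105813.

\bibitem{SdZ} S. Stevens and F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. Lond. Math. Soc. 49 (2017), 842--858.

\bibitem{Yao} Yao Zhi, \emph{Incidence methods for algebraic expanders over arbitrary fields}, arXiv:2611.24034 (2026).

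\end{thebibliography}

\end{document}
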